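\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{example}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}{Remark}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Sym{\mathfrak{S}}
\def\Alt{\mathfrak{A}}
\def\s{\mathfrak{s}}

\title{On branched coverings of the 3-sphere with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hilden--Montesinos theorem presents every closed orientable 3-manifold as a covering of the 3-sphere branched over a knot whose meridian acts on the sheets as a transposition. We prove that the transposition may be replaced by any non-trivial permutation of at least seven letters which has a fixed point. The number seven is optimal. The proof rests on a method for performing surgery on one sheet of a non-Galois covering without changing the other sheets or the base. The method also works for other primitive monodromy groups. As an application, for every odd prime $p$, every integral homology 3-sphere is an irregular dihedral $p$-fold covering of the 3-sphere branched over a knot.
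\end{abstract}

\tableofcontents

\section{Introduction}

Consider the trefoil knot and label its three arcs by the three transpositions of $\Sym_3$. This defines a 3-fold covering of the knot complement, whose completion in the sense of Fox \cite{Fox} is the 3-sphere. Hilden \cite{Hilden}, Hirsch \cite{Hirsch} and Montesinos \cite{Montesinos} showed that, by changing the knot and keeping the same kind of labels, one obtains every closed orientable 3-manifold. Now replace the transposition by another permutation $\sigma$ of $d$ letters, for instance a cycle of length $d-1$. The coverings branched over a given knot are still classified by a Galois correspondence, which Brunswic \cite{Brunswic} establishes for very general branching loci. The correspondence does not tell which manifolds occur as total spaces when the knot varies.

For surfaces, this question is the Hurwitz existence problem \cite{EKS}. In dimension three the classical positive results concern transpositions, and several other kinds of coverings are known to miss some manifolds. The 3-torus is not a double branched covering of $S^3$ \cite{FoxCyclic}, and neither are certain homology spheres \cite{Myers}. Chumillas and Montesinos \cite{CM} found homological restrictions on irregular dihedral $p$-fold coverings as soon as $p>3$. When $\sigma$ moves almost every letter, the covering is close to an orbifold covering, and one might expect it to be just as rigid.

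Our main result, Theorem~\ref{thm:main}, shows that one fixed letter is enough to remove every restriction. \emph{If $d\geq 7$ and $\sigma\in\Sym_d$ is non-trivial and has a fixed point, then every closed connected orientable 3-manifold is a $d$-fold covering of $S^3$ branched over a knot whose meridian has the cycle type of $\sigma$.} The same holds for links, with a cycle type prescribed on each component. In particular, the ramification indices may all be odd, and the ramification locus may be a single knot of index $d-1$. The statement fails for $d=6$. We claim nothing about permutations without fixed points, a case which includes the Galois coverings.

We then turn to smaller monodromy groups, for which homological restrictions do exist. For a large class of primitive coverings, Theorem~\ref{thm:flex} says that the set of total spaces is a union of $Y_k$-equivalence classes in the sense of Goussarov and Habiro, where $k$ depends only on the degree. Under a further condition on the group, Theorem~\ref{thm:spheres} says that if one homology sphere occurs, then so does every homology sphere with the same Rokhlin invariant. This leads to Theorem~\ref{thm:dihedral}: \emph{for every odd prime $p$, every integral homology 3-sphere is an irregular dihedral $p$-fold covering of $S^3$ branched over a knot.}

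All these results come from one construction. A surgery in the base along curves with trivial monodromy lifts to $d$ surgeries in the total space. We want to prescribe one of them and make the others trivial. To this end we use curves which are products of commutators $axa^{-1}x^{-1}$, where $a$ has trivial monodromy and $x$ is a meridian. On a sheet fixed by $x$, such a curve bounds a disc. On a sheet moved by $x$, it runs along two different lifts of $a$, and primitivity allows us to control these two lifts independently. A clasper with many leaves becomes trivial as soon as one leaf is trivial, so each leaf can be used to remove a different unwanted lift. Claspers with few leaves are then reached by successive approximation.

We use the calculus of claspers of Goussarov \cite{Goussarov} and Habiro \cite{Habiro} throughout. Surgery along curves with trivial monodromy was used to study dihedral coverings by Moskovich \cite{Moskovich} and by Kricker and Moskovich \cite{KM}. Garoufalidis and Kricker \cite{GK} lifted claspers to cyclic branched coverings. Our contribution to this circle of ideas is the control of a single lift.

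\section{Monodromy from sheets to commutators}

Unless stated otherwise, 3-manifolds are smooth, closed, connected and oriented. They are considered up to orientation-preserving diffeomorphism.

\subsection{Preliminaries on branched coverings}

A \emph{covering} $f:M\to S^3$ will mean the Fox completion of a connected covering of finite degree $d\geq2$ of the complement $E$ of an oriented link $L$. We require $f$ to be branched over every component of $L$. Choose a base point $*\in E$ and put
$$\Omega=f^{-1}(*),\qquad \Pi=\pi_1(E,*).$$
The elements of $\Omega$ are the \emph{sheets}. The group $\Pi$ acts on them on the right through the monodromy $\rho:\Pi\to G$, where $G$ is a transitive permutation group. We write $N=\ker\rho$, and $\Pi_\omega$, $G_\omega$ for the stabilizers of a sheet $\omega$.

A \emph{meridian} is any conjugate in $\Pi$ of a standard meridian of $L$ or of its inverse. The meridians generate $\Pi$. The \emph{type} of $f$ consists of the permutation group $G$ and, for each component of $L$, the conjugacy class in $G$ of the monodromy of its positive meridian.

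We fix a sheet $o$ and denote by
$$\varphi:\Pi_o=\pi_1(f^{-1}(E),o)\longrightarrow\pi_1(M,o)$$
the map induced by inclusion. It is surjective, and its kernel is generated by the powers of meridians which lie in $\Pi_o$.

\begin{defi}
The covering $f$ is admissible if
\begin{enumerate}[(i)]
\item $G$ is primitive, that is, $\Pi_o$ is a maximal subgroup of $\Pi$;
\item every meridian fixes some sheet;
\item $\rho(\ker\varphi)=G_o$.
\end{enumerate}
\end{defi}

\begin{rem}
Admissibility depends only on the type. Condition (iii) is equivalent to $\varphi(N)=\pi_1(M,o)$, so it holds whenever $M$ is simply connected.
\end{rem}

\begin{lem}\label{lem:separate}
If $f$ is admissible and $u\neq v$ are sheets, some meridian fixes $u$ and moves $v$.
\end{lem}
\begin{proof}
Let $I_\omega\subset G_\omega$ be generated by the monodromies of the meridians which fix $\omega$. These groups are non-trivial, and $G$ permutes them transitively by conjugation. If every meridian fixing $u$ fixes $v$, then $I_u\subset I_v$, hence $I_u=I_v$. The relation $I_\omega=I_{\omega'}$ is a $G$-invariant equivalence relation, so by primitivity all the $I_\omega$ are equal. They then fix every sheet, which is a contradiction.
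\end{proof}

\subsection{Parity of framed knots}

A framed knot in a spin 3-manifold is \emph{even} if the spin structure extends over the 2-handle attached along it, and \emph{odd} otherwise. Equivalently, it is even if the spin structure of its exterior extends to the surgered manifold. We use the following standard properties.
\begin{itemize}
\item Crossing changes preserve parity, and adding a full twist reverses it.
\item The boundary of an embedded oriented surface with one boundary component, framed by the surface, is even.
\item Changing the spin structure by a class $\varepsilon\in H^1(\,\cdot\,;\ZZ/2)$ changes the parity of a knot $\gamma$ by $\varepsilon(\gamma)$.
\item Any two spin 3-manifolds are related by surgery along a link whose components are even \cite{Kaplan}.
\end{itemize}
We write $b(M)=\dim H_1(M;\FF_2)$.

\begin{lem}\label{lem:betti}
Surgery along an even knot changes $b$ by exactly one.
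\end{lem}
\begin{proof}
Let $X$ be the exterior of the knot, $m$ its meridian and $l$ its framing curve. The kernel of $H_1(\partial X;\FF_2)\to H_1(X;\FF_2)$ is a line. A filling has $b=b(X)$ if its slope spans this line, and $b=b(X)-1$ otherwise. It therefore suffices to show that the line is not spanned by $m+l$.

The given spin structure of $X$ does not extend over the filling along $m+l$. If $m+l$ vanished in $H_1(X;\FF_2)$, all spin structures of $X$ would agree along this curve, and none would extend. This is impossible, since every oriented 3-manifold is spin.
\end{proof}

Let $\s$ be a spin structure on the total space $M$ of $f$. On $f^{-1}(E)$ it differs from the pull-back of the spin structure of $S^3$ by a class $\varepsilon\in H^1(f^{-1}(E);\ZZ/2)$. Near a component of $f^{-1}(L)$ of index $k$, the map $f$ has the form $(z,t)\mapsto(z^k,t)$. Its derivative turns $k-1$ times along a meridian of this component, so $\varepsilon$ takes the value $k-1$ on that meridian.

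We call $f$ \emph{odd} if all its indices are odd. The pull-back then extends to $M$, and we always take this extension for $\s$. We define a homomorphism $\Phi:\Pi_o\to\Gamma$ by
$$
\begin{array}{lll}
\Gamma=\pi_1(M,o), & \Phi=\varphi & \text{if $f$ is odd},\\[2pt]
\Gamma=\pi_1(M,o)\times\ZZ/2, & \Phi=(\varphi,\varepsilon) & \text{otherwise}.
\end{array}
$$

\begin{defi}
If $f$ is odd, a framed knot in $M$ is allowed when it is even. If $f$ is not odd, every framed knot is allowed.
\end{defi}

Thus $\Gamma$ records the homotopy class and the parity of an allowed knot based at $o$. If an even knot in $E$ represents $\gamma\in N$, these data for its lift at $o$ are given by $\Phi(\gamma)$.

\subsection{Ample coverings}

We write $[a,x]=axa^{-1}x^{-1}$. For $x\in\Pi$, let $[N,x]$ be the subgroup generated by the $[a,x]$ with $a\in N$. It is normal in $N$, because $[ca,x]=c[a,x]c^{-1}[c,x]$.

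\begin{defi}
The covering $f$ is ample if it is admissible and $\varphi([N,\Pi])=\pi_1(M,o)$.
\end{defi}

\begin{lem}\label{lem:commutators}
If $f$ is ample and $x\in\Pi$ moves $o$, then $\Phi([N,x])=\Gamma$.
\end{lem}
\begin{proof}
Since $\varphi(N)=\pi_1(M,o)$, the subgroup $\Phi([N,x])$ is normal in $\Gamma$. Let $N_0$ be its preimage in $N$. It is normalized by $\Pi_o$. For $a\in N$ we have $xax^{-1}\equiv a$ modulo $N_0$, so $x$ normalizes $N_0$ too. As $\Pi_o$ is maximal, $N_0$ is normal in $\Pi$.

The meridians which fix $o$ lie in $\ker\Phi$, so they act trivially on $N/N_0$. Every meridian is conjugate to one of these. Hence $\Pi$ acts trivially on $N/N_0$, and
$$\Phi([N,x])=\Phi([N,\Pi]).$$
This proves the lemma when $f$ is odd.

Otherwise some meridian has monodromy of even order $r$. It has a conjugate $\mu$ which fixes $o$, and a conjugate $\nu$ whose cycle through $o$ has a length $k$ with $r/k$ odd. Then $k$ is even. The element $\nu^r\mu^{-r}$ belongs to $[N,\Pi]\cap\ker\varphi$, and $\varepsilon$ takes on it the odd value $(r/k)(k-1)$. So $\Phi([N,\Pi])$ also contains the factor $\ZZ/2$.
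\end{proof}

\begin{prop}\label{prop:ample}
An admissible covering is ample in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ is an integral homology sphere;
\item $G$ is $\Alt_d$ or $\Sym_d$, and $d\geq7$;
\item $G$ is the dihedral group of order $2p$ acting on $\ZZ/p$, with $p$ an odd prime.
\end{enumerate}
\end{prop}
\begin{proof}
Put $B=\pi_1(M,o)/\varphi([N,\Pi])$. It is a quotient of $N/[N,\Pi]$, hence abelian. This settles (i).

Let $\psi:\Pi_o\to B$ be induced by $\varphi$. The group $N\cap\ker\psi$ contains $[N,\Pi]$, so it is normal in $\Pi$. The quotient of $\Pi$ by this group is a central extension
$$1\to B\to\widehat G\to G\to1 .$$
The pair $(\psi,\rho)$ identifies the preimage of $G_o$ with $B\times G_o$. This gives a section $s:G_o\to\widehat G$, and every meridian $\mu$ fixing $o$ has image $s(\rho(\mu))$ in $\widehat G$. In particular, $s(G_o)$ normally generates $\widehat G$.

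In case (ii), the map $H_1(G_o;\ZZ)\to H_1(G;\ZZ)$ is bijective and the map $H_2(G_o;\ZZ)\to H_2(G;\ZZ)$ is surjective. The second assertion follows from Schur's computation \cite{Schur}. For $G=\Alt_7$ the multiplier is $\ZZ/6$, and the index $7$ is prime to $6$. In the other cases the multiplier is $\ZZ/2$, and it comes from the Klein four-group in $\Alt_4$. By universal coefficients, the restriction $H^2(G;B)\to H^2(G_o;B)$ is injective. Therefore $\widehat G\simeq B\times G$. The section $s$ is the graph of a homomorphism $G_o\to B$, and this homomorphism extends to $G$. The graph of the extension is a normal subgroup which contains $s(G_o)$ and has quotient $B$. Hence $B$ is trivial.

In case (iii), all meridians fixing $o$ have the same image in $\widehat G$, and this image is an involution. By conjugation, the meridians fixing a sheet $i\in\ZZ/p$ have a common image $r_i$, with $r_i^2=1$. These elements generate $\widehat G$ and satisfy $r_ir_jr_i=r_{2i-j}$. It follows that $r_j=(r_1r_0)^jr_0$ for all $j\geq0$, and that $(r_1r_0)^p=1$. So $\widehat G$ has order at most $2p$, and $B$ is trivial.
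\end{proof}

\section{Surgery on a single sheet}

\subsection{Primer on claspers}

A \emph{tree of degree $j\geq0$} in a 3-manifold $M$ is an embedded surface made of $j$ discs (the nodes), $j+2$ annuli (the leaves) and bands joining them (the edges), in the pattern of a unitrivalent tree. The nodes and edges form a disc, the \emph{body}. We regard the leaves as framed knots. A \emph{forest} is a disjoint union of trees.

A tree $T$ encodes a framed link in its regular neighbourhood, and $M_T$ is the result of surgery along this link. The surgery replaces a handlebody by a handlebody. In degree $0$ the link is obtained by clasping the two leaves along the edge, so every framed link with two components arises in this way.

We say that a leaf \emph{bounds} a compact connected oriented surface $\Sigma$ if it is a collar of $\partial\Sigma$ in $\Sigma$ and the rest of $\Sigma$ is disjoint from the forest under consideration. A leaf which bounds a disc is \emph{trivial}. We use the following facts from \cite{Habiro,GGP}; see also \cite{CT} and the appendix of \cite{MM2}. All the identifications are supported near the objects involved.
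\begin{enumerate}[(C1)]
\item Surgery along a tree with a trivial leaf does not change the manifold. In degree $0$, a strand passing through the disc of the trivial leaf is band-summed with a parallel copy of the other leaf.
\item A leaf which bounds a once-punctured torus may be exchanged for a node with two leaves parallel to the two cores of the torus, and conversely.
\item For $j\geq1$, the relation ``$M'=M_F$ for some forest $F$ of trees of degree $j$'' is an equivalence relation, called \emph{$Y_j$-equivalence}. It preserves homology, and $Y_{j+1}$-equivalence implies $Y_j$-equivalence.
\item Let $F$ be a forest of trees of degree $j\geq1$. A crossing change between two distinct trees of $F$ preserves the $Y_{j+1}$-equivalence class of $M_F$. So does the replacement of a tree, one of whose leaves is a band sum, by two trees carrying the two summands.
\end{enumerate}

A spin structure on the complement of a union of disjoint handlebodies has at most one extension over them. After surgery along a tree of positive degree, the extension exists \cite{MassuyeauSpin}. It also exists in degree $0$ if both leaves are even. We always transport spin structures in this way.

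\begin{lem}\label{lem:null}
Suppose that a leaf $\ell$ of a tree $T$ of degree $j$ bounds a surface $\Sigma$. Then $M$ is recovered from $M_T$ by surgery along trees of degree $j+1$, supported near $T\cup\Sigma$. If $j=0$, each of these trees can be chosen to have a $0$-framed meridian of $\ell$ as a leaf.
\end{lem}
\begin{proof}
Write $\Sigma$ as a boundary connected sum of once-punctured tori. If $j\geq1$, split $\ell$ accordingly by (C4), then apply (C2) and (C3).

Let $j=0$. For each punctured torus, take a tree of degree $1$ with one leaf a meridian of $\ell$ and the two others parallel to the cores of the torus. By (C2) and (C1), surgery along it band-sums $\ell$ with the boundary of a parallel copy of the torus. With the appropriate half twist in an edge, this copy cancels the original one. After these surgeries $\ell$ is trivial, and (C1) removes $T$.
\end{proof}

The next lemma is a form of the slide move of \cite{GGP}. We include a proof because we need it exactly, and not only up to higher degree.

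\begin{lem}\label{lem:even}
Let $T$ be a tree in a spin 3-manifold. Suppose that $T$ has degree at least $2$, or that it has degree $1$ and an even leaf. Then surgery along $T$ is equivalent to surgery along a tree of the same degree, contained in a neighbourhood of $T$, all of whose leaves are even.
\end{lem}
\begin{proof}
Let $\ell$ be an odd leaf. It suffices to make it even without changing the parity of the other leaves.

Apply (C2) repeatedly to contract the two other branches at the node next to $\ell$ into leaves $a$ and $b$. A branch which was not already a leaf is now recorded by a tower of punctured tori attached along $a$ or $b$. A leaf which bounds a surface is even, so by hypothesis we may assume that $a$ is even. One more application of (C2) replaces $T$ by a framed link $\ell\cup\partial S$. Here $S$ is a punctured torus with cores $a,b$, and $\ell$ meets $S$ once. The towers of $a$ and $b$ leave $S$ on opposite sides.

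After surgery along $\partial S$, the surface $S$ closes up to a torus. Take a parallel copy of this torus on the side opposite to the tower of $b$, and apply to $\ell$ the Dehn twist along this copy in the direction of $a$. This does not change the surgered manifold. It inserts in $\ell$ one turn along a parallel of $a$, so the new knot still meets $S$ once and avoids both towers. Reading (C2) backwards gives a tree of the same shape, with the same leaves apart from $\ell$.

The twist is the product of a circle with a Dehn twist of the annulus $a\times[0,1]$. Since $a$ is even, that is, carries the bounding spin structure, the twist changes the spin structure by the class dual to the torus. The knot $\ell$ crosses the torus once, so its parity has changed.
\end{proof}

\subsection{Prescribing one lift}

Let $U\subset E$ be a small ball around $*$. The components of $f^{-1}(U)$ are labelled by the sheets. Let $C\subset E$ be a forest whose bodies lie in $U$ and whose leaves have trivial monodromy. Then $f^{-1}(C)$ is a disjoint union of copies $C_\omega$ of $C$, indexed by the sheets. The covering is trivial over a neighbourhood of $C$, so it induces a branched covering
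$$M_{f^{-1}(C)}\longrightarrow S^3_C .$$
The fundamental group of $E\setminus C$ surjects onto the link groups before and after surgery. Hence the monodromy group and the classes of the meridians are unchanged. \emph{If $S^3_C\simeq S^3$, we obtain a covering of the same type as $f$.} If moreover $f$ is odd and the leaves of $C$ are even, the new covering induces the transported spin structure.

A crossing change between two bands is specified by an arc joining them: one band is pushed along the arc and through the other, with any chosen twisting of the finger. If the arc has its ends on $C$, we close it up through $C\cup U$ and obtain a well-defined monodromy $h\in G$. The crossing change lifts to $d$ crossing changes, one between $C_\omega$ and $C_{\omega h}$ for each sheet $\omega$.

\begin{prop}\label{prop:lift}
Let $f$ be ample and let $F\subset M$ be a forest with allowed leaves. For each leaf $\ell$ of $F$, choose $x_\ell\in\Pi$ which moves $o$. Then there is a forest $C\subset E$, with even leaves of trivial monodromy, such that:
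\begin{enumerate}[(i)]
\item $C_o$ is isotopic to $F$;
\item every leaf of $C$ is trivial in $S^3$, so that $S^3_C\simeq S^3$;
\item if $x_\ell$ fixes $\omega$, the leaf of $C_\omega$ corresponding to $\ell$ bounds a surface in the complement of the rest of $f^{-1}(C)$, and this surface is a disc if $x_\ell$ is a meridian.
\end{enumerate}
The surfaces in (iii) are pairwise disjoint.
\end{prop}
\begin{proof}
We construct a forest which satisfies (ii) and (iii), then correct its lift $C_o$ by crossing changes.

\medskip\noindent\emph{Step 1: the surfaces.}
Isotope the bodies of $F$ into the lift of $U$ at $o$, and orient the leaves. Each leaf $\ell$ then defines an element of $\Gamma$. By Lemma~\ref{lem:commutators}, this element is the image under $\Phi$ of a product
$$w_\ell=\prod_{i=1}^{g}[a_i,x_\ell]^{\pm1},\qquad a_i\in N,\quad g\geq1 .$$

Write $x_\ell$ as a product of meridians, with a single factor if $x_\ell$ is a meridian. Joining small meridian discs to $U$ by thin ribbons gives an embedded disc in $S^3$, transverse to $L$, whose boundary represents $x_\ell$. Take $g$ parallel copies of this disc and call them the \emph{caps}. Thicken the boundary of each cap to an annulus perpendicular to the cap. Inside $U$, plumb the $i$-th annulus with an annulus representing $a_i$, which we call an \emph{$a$-band}. Finally, join the $g$ resulting punctured tori by bands inside $U$. We obtain an oriented surface $\Sigma_\ell\subset E$ whose boundary represents $w_\ell$.

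All these objects are thin neighbourhoods of graphs. We can therefore arrange that those belonging to different leaves are disjoint, that the interiors of the caps avoid the surfaces, and that everything avoids the projections of the bodies of $F$. Let $C$ consist of these projected bodies, with a collar of $\partial\Sigma_\ell$ attached inside $U$ in place of each leaf $\ell$, respecting the orientations.

Compressing $\Sigma_\ell$ along its caps gives a disc, which proves (ii). The monodromy group of $\Sigma_\ell$ is generated by $\rho(x_\ell)$. If $x_\ell$ fixes $\omega$, the surface $\Sigma_\ell$ therefore lifts homeomorphically at $\omega$. If $x_\ell$ is a meridian, so do its caps, and the lifted surface compresses to a disc. This proves (iii), with disjoint surfaces.

These properties persist when an $a$-band is pushed through an $a$-band, along an arc in $E$ whose interior avoids the surfaces, the caps and the bodies. We call this an \emph{elementary move}.

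\medskip\noindent\emph{Step 2: reduction to one crossing change.}
The leaves of $C$ are even. By the choice of $w_\ell$, the forests $C_o$ and $F$ have the same bodies, and corresponding leaves have the same based homotopy class and the same parity. A generic homotopy of the leaves consists of isotopies and crossing changes. A crossing change in a curl alters the framing by two. Hence $F$ is obtained from $C_o$ by isotopies and finitely many crossing changes between leaves. It suffices to realize any one of them by an elementary move.

Call a lift of an $a$-band \emph{active} if $C_o$ runs along it. The word $[a_i,x_\ell]^{\pm1}$ traverses the $i$-th $a$-band twice, and its lift at $o$ does so on the sheets $o$ and $ox_\ell$. These sheets are different. So each $a$-band has exactly two active lifts, and each of them carries exactly one strand of $C_o$.

Let $\widetilde\delta$ be the arc which specifies the desired crossing change of $C_o$. Slide its ends along the leaves until they lie on active lifts of $a$-bands. We claim that its interior can be isotoped, in $M\setminus C_o$, off the preimage of the surfaces, the caps and the bodies.

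First push the intersections with the preimages of the caps across the boundaries of these preimages. This only creates intersections with the preimages of the surfaces. Next let $\Sigma_\ell^\circ$ be the planar surface obtained by cutting $\Sigma_\ell$ along the boundaries of its caps. Its monodromy group contains $\rho(x_\ell)$, which moves $o$. Hence every component of $f^{-1}(\Sigma_\ell^\circ)$ contains a leaf of some $C_\omega$ with $\omega\neq o$. Push each intersection point within its component and off across such a leaf. This avoids $C_o$ and the caps. The remaining bodies are discs disjoint from $C_o$, and the arc can be pushed off them. The claim follows.

\medskip\noindent\emph{Step 3: separating the active lifts.}
By general position, $\delta=f(\widetilde\delta)$ is an embedded arc in $E$. It defines an elementary move, whose lift along $\widetilde\delta$ is the desired crossing change. Any other lift changes $C_o$ only by an isotopy, unless both of its ends lie on active lifts.

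Let $u,v$ be the sheets of the active lifts at the start of $\delta$, and $u',v'$ those at its end, with $\widetilde\delta$ running from $u$ to $u'$. Close up $\delta$ through the $a$-bands and let $h$ be its monodromy, so that $uh=u'$. If $vh\neq v'$, we are done.

If $vh=v'$, choose by Lemma~\ref{lem:separate} a meridian $\mu$ which fixes $u$ and moves $v$. Push a thin finger of $\delta$ across $L$ so that its monodromy becomes $\rho(\mu)h$. Since $\mu$ fixes $u$, this changes $\widetilde\delta$ by an isotopy in $M\setminus C_o$. The lift starting at $v$ now ends neither at $u'$ nor at $v'$. The elementary move along the new arc therefore has exactly the desired effect on $C_o$.
\end{proof}

\subsection{Removing the other lifts}

\begin{cor}\label{cor:exact}
Let $f$ be ample of degree $d$. Let $F\subset M$ be a forest with allowed leaves, in which every tree has at least $d-1$ leaves. Then $M_F$ is the total space of a covering of the same type. If $f$ is odd, this covering induces the transported spin structure.
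\end{cor}
\begin{proof}
For each tree of $F$, choose a surjection $\ell\mapsto\omega(\ell)$ from its leaves onto $\Omega\setminus\{o\}$. By Lemma~\ref{lem:separate} there is a meridian $x_\ell$ which fixes $\omega(\ell)$ and moves $o$. Let $C$ be given by Proposition~\ref{prop:lift}. For $\omega\neq o$, every tree of $C_\omega$ has a leaf which is trivial in $f^{-1}(C)$. By (C1), all these trees can be deleted. Hence $M_{f^{-1}(C)}\simeq M_{C_o}\simeq M_F$.
\end{proof}

\begin{rem}
For $G=\Sym_3$, the corollary applies to trees of degree $0$. With Proposition~\ref{prop:ample} and the Lickorish--Wallace theorem, it gives back the Hilden--Montesinos theorem.
\end{rem}

Together with Lemma~\ref{lem:even}, the corollary gives our first theorem.

\begin{thm}\label{thm:flex}
Let $f:M\to S^3$ be an ample covering of degree $d$, and put $k=\max(2,d-3)$. Every 3-manifold which is $Y_k$-equivalent to $M$ is the total space of a covering of $S^3$ of the same type as $f$.
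\end{thm}

\begin{example}
By Proposition~\ref{prop:ample}, the property of being an irregular dihedral 5-fold covering of $S^3$, with meridians acting as reflections, is invariant under $Y_2$-equivalence. By \cite{MassuyeauRings}, it thus depends only on the homology together with the cohomology rings, the linking pairing and the Rokhlin function.
\end{example}

\section{Coverings with prescribed cycle types}

\subsection{Symmetric and alternating monodromy}

When $G$ contains 3-cycles, two leaves are enough to simplify all the unwanted lifts at once. These lifts no longer disappear, but their degree increases.

\begin{prop}\label{prop:alldegrees}
Let $f:M\to S^3$ be admissible, with $G=\Alt_d$ or $\Sym_d$ and $d\geq7$. Let $T\subset M$ be a tree of any degree $j\geq0$ with allowed leaves. Then $M_T$ is the total space of a covering of the same type. If $f$ is odd, this covering induces the transported spin structure.
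\end{prop}
\begin{proof}
By Proposition~\ref{prop:ample}, all coverings of this type are ample. We argue by downward induction on $j$, for all of them simultaneously. For $j\geq d-3$ the statement is Corollary~\ref{cor:exact}.

Let $j<d-3$. Choose $x,x'\in\Pi$ whose monodromies are 3-cycles with supports meeting exactly in $o$. Apply Proposition~\ref{prop:lift}, with $x_\ell=x$ for one leaf of $T$ and $x_\ell=x'$ for the others. Then $M_1=M_{f^{-1}(C)}$ is the total space of a covering of the same type.

Every sheet $\omega\neq o$ is fixed by $x$ or by $x'$. So each $C_\omega$ with $\omega\neq o$ has a leaf which bounds a surface, and these surfaces are disjoint. By Lemma~\ref{lem:null}, the manifold $M_T\simeq M_{C_o}$ is obtained from $M_1$ by surgery along trees of degree $j+1$.

If $f$ is odd, Lemma~\ref{lem:even} allows us to take these trees with even leaves. It applies also when $j=0$, because the meridian leaves provided by Lemma~\ref{lem:null} are even. We now apply the induction hypothesis to these trees one at a time. All the modifications take place in handlebodies, so the final spin structure is the transported one.
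\end{proof}

\subsection{Changing the parity}

For an odd covering, Proposition~\ref{prop:alldegrees} only permits surgeries along pairs of even knots. By Lemma~\ref{lem:betti}, these preserve $b(M)$ modulo $2$. We need one further operation.

\begin{lem}\label{lem:parity}
Let $f:M\to S^3$ be odd, with $G=\Alt_d$ and $d\geq6$. There is a covering $M'\to S^3$ of the same type with $b(M')\not\equiv b(M)\pmod 2$.
\end{lem}
\begin{proof}
Perform $(-4)$-surgery along an unknot in the ball $U$. This gives a spin manifold $Z=S^3\#L(4,1)$ which contains $L$. It also contains the dual knot $J$, which is even and along which surgery returns $S^3$.

Extend the monodromy to $Z\setminus L$ by sending a generator of $\pi_1(L(4,1))$ to $(1\,2\,3\,4)(5\,6)\in\Alt_d$. The punctured lens space lifts to a 3-sphere minus four balls, a copy of $\mathbb{RP}^3$ minus two balls, and $d-6$ copies of itself. The total space is therefore
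$$\widehat M=M\ \#\ 4(S^1\times S^2)\ \#\ \mathbb{RP}^3\ \#\ (d-6)L(4,1),$$
and $b(\widehat M)=b(M)+d-1$. As the indices are odd, the spin structure of $Z$ pulls back to $\widehat M$.

The meridians of $L$ generate $G$. We may thus isotope $J$ in $Z$, across $L$, until its monodromy is trivial. Surgery along $J$ then yields a covering $M'\to S^3$ of the same type as $f$. The manifold $M'$ is obtained from $\widehat M$ by surgery along the $d$ lifts of $J$, which are even. By Lemma~\ref{lem:betti},
$$b(M')\equiv b(\widehat M)+d\equiv b(M)+1\pmod 2 .$$
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{thm:main}
Let $d\geq7$ and $n\geq1$. Let $\sigma_1,\dots,\sigma_n\in\Sym_d$ be non-trivial permutations, each of which has a fixed point. Every closed connected oriented 3-manifold is a $d$-fold covering of $S^3$ branched over a link with $n$ components, such that the meridian of the $i$-th component has the cycle type of $\sigma_i$. The monodromy group can be taken to be $\Alt_d$ or $\Sym_d$.
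\end{thm}
\begin{proof}
Let $G$ be the normal closure of the $\sigma_i$ in $\Sym_d$, so that $G$ is $\Alt_d$ or $\Sym_d$. One of the permutations, say $\sigma_1$, normally generates $G$. If a finitely generated group is normally generated by one element, it is a quotient of a knot group, with the meridian mapped to that element \cite{Johnson}. Take such a knot for $(G,\sigma_1)$ and add split unknots labelled $\sigma_2,\dots,\sigma_n$. This gives a covering $f:M\to S^3$ with the required cycle types.

This covering is admissible. Indeed, some conjugate of $\sigma_1$ fixes $o$, and it normally generates $G_o$, which is $\Alt_{d-1}$ or $\Sym_{d-1}$. Let $X$ be the manifold to be realized.

Suppose that $f$ is not odd. By the Lickorish--Wallace theorem, $X$ is obtained from $M$ by surgery along a framed link. After adding a split unknot with framing $1$ if necessary, this link has an even number of components. Each pair of components is the link of a tree of degree $0$. Repeated use of Proposition~\ref{prop:alldegrees} gives the result.

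Suppose that $f$ is odd. The $\sigma_i$ then have odd order, so $G=\Alt_d$. By Lemma~\ref{lem:parity}, we may assume that $b(M)\equiv b(X)\pmod2$. Choose a spin structure on $X$. Then $X$ is obtained from the spin manifold $M$ by surgery along a link with even components. By Lemma~\ref{lem:betti}, the number of components is even. Each pair of them is the link of a tree of degree $0$ with allowed leaves, and we conclude again by Proposition~\ref{prop:alldegrees}.
\end{proof}

The bound on the degree cannot be lowered.

\begin{example}
No 6-fold covering of $S^3$, branched over a knot whose meridian acts as a 5-cycle, is an integral homology sphere.
\end{example}
\begin{proof}
A transitive subgroup of $\Sym_6$ generated by 5-cycles is $\mathrm{PSL}_2(\FF_5)$ or $\Alt_6$. In the first case, $G_o$ is dihedral of order $10$ and $\rho(\ker\varphi)$ has order $5$. So $\pi_1(M)$ surjects onto $\ZZ/2$.

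In the second case, let $\widehat G$ be the non-split central extension of $\Alt_6$ by $\ZZ/3$. For a knot group we have $H^2(\Pi;\ZZ/3)=0$, so $\rho$ lifts to $\widehat G$. After multiplying the lift by a homomorphism $\Pi\to\ZZ/3$, we may assume that the meridians have images of order $5$. The lift is surjective, because the extension does not split. Since $H^2(\Alt_5;\ZZ/3)=0$, the preimage of $G_o=\Alt_5$ is $\ZZ/3\times\Alt_5$. We obtain a surjection $\Pi_o\to\ZZ/3$ which kills all powers of meridians lying in $\Pi_o$. It factors through $\pi_1(M)$.
\end{proof}

\section{Branched coverings by homology spheres}

In this section, homology spheres are integral and the Rokhlin invariant takes values in $\ZZ/2$. A tree is \emph{closed} if its leaves are paired into small $0$-framed Hopf links. Such a tree is obtained by cutting edges of a graph clasper without leaves. We need two more facts.
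\begin{enumerate}[(C1)]
\setcounter{enumi}{4}
\item Two homology spheres are $Y_2$-equivalent if and only if they have the same Rokhlin invariant. Surgery along a tree of degree $1$ changes this invariant if and only if its three leaves are odd \cite{Habiro,MM1}.
\item If $j\geq2$ and the homology spheres $M$ and $M'$ are $Y_j$-equivalent, then $M'$ is $Y_{j+1}$-equivalent to $M\#S^3_{T_1}\#\cdots\#S^3_{T_m}$ for some closed trees $T_i\subset S^3$ of degree $j$. This is the surjectivity of Habiro's surgery map in genus zero \cite{Habiro,HM}.
\end{enumerate}

\subsection{Primitive monodromy}

A general primitive group contains no element of small support, so the proof of Proposition~\ref{prop:alldegrees} does not apply. For closed trees we can use the clasps between the leaves instead.

\begin{lem}\label{lem:closed}
Let $f:M\to S^3$ be admissible. Suppose that $o$ is the only common fixed point of two elements $g_1,g_2\in G$. Let $T\subset S^3$ be a closed tree of degree $j\geq2$. Then there is a covering of the same type whose total space is $Y_{j+1}$-equivalent to $M\#S^3_T$.
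\end{lem}
\begin{proof}
Place $T$ in the ball $U$. It has at least two Hopf pairs $(\ell_1,\ell_1')$ and $(\ell_2,\ell_2')$. Unclasp them to obtain a tree $T'$ in which $\ell_1$ and $\ell_2$ bound discs $D_1$ and $D_2$. The tree $T$ is recovered by pushing $\ell_i'$ through $\ell_i$ along a short arc $\delta_i$, for $i=1,2$.

Isotope the lifts of $\delta_1,\delta_2$ at $o$ across $f^{-1}(L)$, avoiding $f^{-1}(T'\cup D_1\cup D_2)$. In this way their projections can be given any monodromies in $\rho(\ker\varphi)=G_o$. Give them the monodromies $g_1$ and $g_2$, and let $C'$ be obtained from $T'$ by the crossing changes along the projected arcs.

The lift $C'_o$ is isotopic to a copy of $T$ in a ball. If $\omega\neq o$, some $g_i$ moves $\omega$. The finger which pierces the lift of $D_i$ at $\omega$ then belongs to another lift of $C'$. Hence $C'_\omega$, considered on its own, has a trivial leaf.

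We now restore the base. In $S^3$, some crossing changes turn $C'$ into a tree isotopic to $T'$. Isotope their arcs in $S^3\setminus C'$, across $L$, until their monodromies have no fixed point. This is possible because the meridians generate $G$, and a transitive group of degree at least $2$ contains an element without fixed points. Let $C$ be the result of these crossing changes. Then $S^3_C\simeq S^3$ by (C1). Each of the lifted crossing changes involves two distinct lifts, so every $C_\omega$ is isotopic to $C'_\omega$.

For each $\omega\neq o$ in turn, crossing changes between distinct trees clear the other trees off the disc bounded by a leaf of $C_\omega$. We can then delete $C_\omega$. By (C4), the total space $M_{f^{-1}(C)}$ is $Y_{j+1}$-equivalent to $M_{C_o}\simeq M\#S^3_T$.
\end{proof}

\begin{thm}\label{thm:spheres}
Let $f:M\to S^3$ be an admissible covering by a homology sphere. Suppose that two elements of $G$ have exactly one common fixed point. Then every homology sphere with the same Rokhlin invariant as $M$ is the total space of a covering of $S^3$ of the same type as $f$.
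\end{thm}
\begin{proof}
Let $X$ be such a homology sphere. We show that, for every $j\geq2$, some covering of the given type has a total space $M_j$ which is $Y_j$-equivalent to $X$. By (C5), we can take $M_2=M$. Given $M_j$, we obtain $M_{j+1}$ from (C6) by repeated use of Lemma~\ref{lem:closed}.

These coverings are ample by Proposition~\ref{prop:ample}. For $j=\max(2,d-3)$, Theorem~\ref{thm:flex} gives the result.
\end{proof}

\begin{rem}
The hypothesis on $G$ holds whenever $G_o$ is generated by two elements, since $G_o$ fixes no other sheet by Lemma~\ref{lem:separate}.
\end{rem}

\begin{example}
Every homology sphere with Rokhlin invariant zero is a 23-fold covering of $S^3$, branched over a link with two components, whose monodromy group is the Mathieu group $M_{23}$.
\end{example}
\begin{proof}
There is a complex polynomial of degree $23$ with monodromy group $M_{23}$ and two finite critical values, of cycle types $2^81^7$ and $4^42^21^3$ \cite{Muller}. It gives a branched covering of a disc by a disc. Multiply this covering by an interval and double it. We obtain a covering $S^3\to S^3$ branched over a trivial link with two components, and it is admissible. The point stabilizer $M_{22}$ is generated by two elements, so Theorem~\ref{thm:spheres} applies.
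\end{proof}

\subsection{Dihedral coverings}

An \emph{irregular dihedral $p$-fold covering} has as monodromy group the dihedral group of order $2p$ acting on $\ZZ/p$, with meridians acting as reflections. For these coverings the Rokhlin invariant can be changed too.

\begin{thm}\label{thm:dihedral}
For every odd prime $p$, every integral homology 3-sphere is an irregular dihedral $p$-fold covering of $S^3$ branched over a knot.
\end{thm}
\begin{proof}
This type is admissible, and a reflection has exactly one fixed point. By Theorem~\ref{thm:spheres}, it suffices to realize one homology sphere for each value of the Rokhlin invariant.

The $(2,p)$ torus knot has such a covering $f:M\to S^3$. A bridge sphere meeting the knot in four points lifts to a Heegaard surface of Euler characteristic $2p-4\cdot\frac{p-1}{2}=2$. Hence $M=S^3$.

Let $\mu$ be a meridian which fixes $o$, and $\nu$ a meridian which moves $o$. Choose a tree $C\subset E$ of degree $1$ whose leaves represent $\mu^2$, $\nu^2$ and $1$, and are respectively odd, even and odd. As the second leaf is even, crossing changes of $C$ make it trivial in $S^3$. They alter neither the classes of the leaves in $\Pi$ nor their parities. Then $S^3_C\simeq S^3$, and $M_{f^{-1}(C)}$ is a homology sphere covering $S^3$ with the same type.

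The class $\varepsilon$ takes the value $1$ on a lift of $\mu^2$ exactly when $\mu$ moves the corresponding sheet, and likewise for $\nu$. So the first leaf of $C_\omega$ is even for every $\omega\neq o$, whereas the three leaves of $C_o$ are odd. By (C5), the Rokhlin invariant of $M_{f^{-1}(C)}$ is $1$.
\end{proof}

\end{document}
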